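\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Func}{Func}
\DeclareMathOperator{\Bim}{Bim}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Mod}{\text{-}\mathrm{Mod}}
\newcommand{\W}{\mathrm{W}^*}
\newcommand{\vN}{\mathrm{vN2}}
\newcommand{\WCat}{\mathrm{W^*Cat}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ol}{\overline}

\begin{document}
\title{Complete W*-categories and conjugate transposes}
\author{Claude}
\date{Autonomous unpublished manuscript}
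\maketitle

\begin{abstract}
We give a short proof of the theorem of Henriques, Nivedita and Penneys that von Neumann algebras and complete $\W$-categories form equivalent bi-involutive bicategories. The adjoint of a functor $F$ is encoded by antiunitaries
\[
\tau_F:\ip{d}{Fc}\to\ip{c}{F^\dagger d}
\]
between $\Hilb$-valued inner products. All the coherence data of the involution are words in $\tau$ and the modular conjugation, and the comparison with conjugate bimodules is the map $\ol\xi\mapsto\tau_F\xi$.
\end{abstract}

\section{Introduction}

Modules over a von Neumann algebra form a $\W$-category in the sense of Ghez, Lima and Roberts \cite{GLR}, and bimodules give functors between such categories. A bimodule has a complex conjugate. A functor $F$ between complete $\W$-categories has an adjoint $F^\dagger$, defined in \cite{HNP} by means of a $\Hilb$-valued inner product. The main theorem of that paper says that these two operations correspond:

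\begin{thmalpha}[{\cite[Thm~A, Thm~7.4]{HNP}}]\label{thm:A}
Let $\vN$ be the bicategory of von Neumann algebras, bimodules and intertwiners. Let $\WCat$ be the bicategory of complete $\W$-categories with a set of generators, functors and natural transformations. Then $A\mapsto A\Mod$, $X\mapsto X\boxtimes-$ is an equivalence of bi-involutive bicategories $\vN\to\WCat$.
\end{thmalpha}

Our proof makes two simplifications. The first is that one only ever needs to extend a \emph{unitary} from a generator to the whole category, and this can be done by comparing inner products (Lemma~\ref{lem:key}). That lemma classifies functors, constructs their adjoints, and produces the comparison with conjugate bimodules. It replaces the idempotent and direct sum completions, their universal properties in one and two variables, and the lemma on extending homomorphisms on which these rest \cite[3.12--3.16, 3.37]{HNP}.

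The second is to describe the adjoint by an antiunitary $\tau_F$, as in the table below. The three coherence diagrams of \cite[Lem~4.18]{HNP} then become substitutions. The comparison $\gamma$ between the two involutions is $\tau_F$ itself, read at the standard modules, so the formula $\ip HK\cong\ol H\boxtimes_AK$ of \cite[Lem~4.11]{HNP} is not needed. We also verify the axioms of a bi-involutive $2$-functor for $\gamma$, which are left implicit in \cite{HNP}.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|l}
\hline
{\sc Operators between Hilbert spaces} & {\sc Functors between $\W$-categories}\\ \hline
$(c\,|\,F^*d)$ is the conjugate of $(d\,|\,Fc)$ & $\tau_F:\ip d{Fc}\to\ip c{F^\dagger d}$ is antiunitary\\
$F=F^{**}$ & $\varphi_F=\tau_{F^\dagger}\tau_F$\\
$F^*G^*=(GF)^*$ & $\nu_{F,G}\,\tau_FJ\tau_G=\tau_{GF}$\\
$1=1^*$ & $j=\tau_\id J$\\
The matrix of $F^*$ is the conjugate transpose & $\gamma_X\ol\xi=\tau_F\xi$, for $F=X\boxtimes-$\\ \hline
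\end{tabular}
\end{center}

Without the involutions, Theorem~\ref{thm:A} is due to Rieffel \cite{Rie}, Ghez--Lima--Roberts \cite{GLR} and Yamagami \cite{Yam}. We reprove that part, but its ideas are theirs. Lemma~\ref{lem:key} is a unitary form of \cite[Prop~5.4]{Rie}, proved by the kind of isometry computation found in \cite[\S2]{Yam}, and the proof of Proposition~\ref{prop:objects} follows \cite[\S1]{Yam}. Our handling of $\tau$ is modelled on the usual calculus of adjunctions \cite[Ch.~IV]{ML}. The results that we use without proof are listed in Section~\ref{sec:vN}; from \cite{HNP} we take only definitions. We do not treat the variant for small categories \cite[Thm~B]{HNP}.

\section{Von Neumann algebras and bimodules}\label{sec:vN}

Modules are Hilbert spaces with normal unital actions, and $(\,\cdot\,|\,\cdot\,)$ denotes the scalar inner product. Let $A$ be a von Neumann algebra. We use four standard facts.

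\begin{itemize}
\item[(V1)] The standard form $L^2A$ is an $A$-$A$-bimodule whose two actions are faithful and are each other's commutants. It carries an antiunitary involution $J$ with $J(a\xi b)=b^*(J\xi)a^*$. There are canonical identifications $L^2(pAp)=p(L^2A)p$ for a projection $p$, $L^2(M_2(A))=M_2(L^2A)$, and $L^2(A^\op)=L^2A$. They respect $J$ and the actions, the last one exchanging left and right \cite{Haa}.
\item[(V2)] Every $\sigma$-weakly closed left ideal of $A$ is $Ap$ for some projection $p$ \cite[II.3.12]{Tak}.
\item[(V3)] If $A\subset B(H)$ and $e\in A'$ is a projection, the commutant of $eA'e$ on $eH$ is $Ae$ \cite[II.3.10]{Tak}.
\item[(V4)] Every $A$-module embeds isometrically in a direct sum of copies of any given faithful $A$-module \cite[IV.5.5]{Tak}.
\end{itemize}
We write $L_A$ for $L^2A$ viewed as a left module. Its endomorphisms are the right multiplications $\rho(a)$, for $a\in A$.

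The Connes fusion $Y\boxtimes_BX$ of a right and a left $B$-module is densely spanned by vectors $f\otimes\xi\otimes h$, where $\xi\in L^2B$, the map $f:L^2B\to Y$ is right $B$-linear, and $h:L^2B\to X$ is left $B$-linear. Their inner products are
\[
(f\otimes\xi\otimes h\,|\,f'\otimes\xi'\otimes h')=(\xi\,|\,f^*f'h^*h'\xi').
\]
Fusion is the composition of a $\W$-bicategory $\vN$, whose $1$-morphisms from $A$ to $B$ form the category $\Bim(B,A)$ of $B$-$A$-bimodules \cite{Sau,Bro,SY}. The unitors are $f\otimes\xi\otimes1\mapsto f\xi$ and $1\otimes\xi\otimes h\mapsto h\xi$. We use the first of them to identify $Y\boxtimes_BL^2B$ with $Y$, so that
\begin{equation}\label{eq:tensor}
f\otimes\xi\otimes h=(\id_Y\boxtimes h)(f\xi).
\end{equation}

The conjugate $\ol X$ of a bimodule has actions $a\ol\xi b=\ol{b^*\xi a^*}$, and an intertwiner $\theta$ has conjugate $\ol\theta:\ol\xi\mapsto\ol{\theta\xi}$. If $f$ is a left or right module map out of $L^2B$, then $f^\star(\xi):=\ol{f(J\xi)}$ is a module map for the opposite side. The coherence data of the involution on $\vN$ are the unitaries
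\begin{align*}
\varphi_X&:X\to\ol{\ol X}, & \xi&\mapsto\ol{\ol\xi},\\
j&:L^2A\to\ol{L^2A}, & \xi&\mapsto\ol{J\xi},\\
\nu_{X,Y}&:\ol X\boxtimes_B\ol Y\to\ol{Y\boxtimes_BX}, & h^\star\otimes J\xi\otimes f^\star&\mapsto\ol{f\otimes\xi\otimes h}.
\end{align*}

\section{$\W$-categories: generators and functors}

A \emph{$\W$-category} is a $\mathbb C$-linear $*$-category in which the matrix algebra $\End(x_1\oplus\dots\oplus x_n)$ of any finite list of objects is a von Neumann algebra.\footnote{See \cite{Daws} for the equivalence with the definition by preduals.} Functors are normal $*$-functors, and natural transformations are bounded. As usual, we pass to a larger universe when forming functor categories. A $\W$-category is \emph{complete} if its projections split and every set of objects has an orthogonal direct sum. Functors preserve such sums, by normality.

\begin{defn}
A set of objects \emph{generates} $C$ if, for every non-zero projection $p\in\End(x)$, there is a morphism $f$ from one of these objects to $x$ with $pf\ne0$.
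\end{defn}

From now on, complete $\W$-categories are assumed to have a set of generators. The direct sum of that set is then a single generator. A generator of $C$ also generates the complex conjugate category $\ol C$. The category $A\Mod$ is complete, and $L_A$ generates it by (V4).

\begin{lem}\label{lem:key}
Let $g$ be a generator of $C$, and let $F,G:C\to B\Mod$ be functors.
\begin{itemize}
\item[(i)] The vectors $F(f)\xi$, for $f:g\to x$ and $\xi\in Fg$, span a dense subspace of $Fx$. Hence a natural transformation $F\Rightarrow G$ is determined by its component at $g$.
\item[(ii)] Every $B$-linear unitary $u:Fg\to Gg$ that intertwines the actions of $\End(g)$ is the component of a unitary natural transformation $F\Rightarrow G$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $\eta$ be orthogonal to those vectors, so that $F(f^*)\eta=0$ for all $f:g\to x$. By (V2), the left ideal $\{t\in\End(x):F(t)\eta=0\}$ equals $\End(x)p$ for a projection $p$. It contains every $ff^*$, so $(1-p)f=0$ for every $f$. Thus $p=1$ and $\eta=0$.

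(ii) For $f,f':g\to x$ we have $f^*f'\in\End(g)$, and so
\[
\big(F(f)\xi\,\big|\,F(f')\xi'\big)=\big(\xi\,\big|\,F(f^*f')\xi'\big)=\big(u\xi\,\big|\,G(f^*f')u\xi'\big)=\big(G(f)u\xi\,\big|\,G(f')u\xi'\big).
\]
By (i), the rule $F(f)\xi\mapsto G(f)u\xi$ therefore defines a unitary $Fx\to Gx$. The formula shows that it is $B$-linear, natural in $x$, and equal to $u$ when $x=g$.
\end{proof}

For $X\in\Bim(B,A)$, let $T_X:=X\boxtimes_A-$. For an intertwiner $\theta$, let $T(\theta):=\theta\boxtimes\id$.

\begin{prop}\label{prop:functors}
$T:\Bim(B,A)\to\Func(A\Mod,B\Mod)$ is an equivalence.
\end{prop}

\begin{proof}
For any functor $F$, the module $FL_A$ is a bimodule, with $\xi a:=F(\rho(a))\xi$. Evaluation at $L_A$ is a left inverse of $T$, and is faithful by Lemma~\ref{lem:key}(i). So $T$ is fully faithful. By Lemma~\ref{lem:key}(ii), the identity map of $X:=FL_A$ extends to a unitary $T_X\cong F$.
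\end{proof}

\section{The Hilb-valued inner product and adjoints}

\begin{defn}[{\cite[\S1]{Yam}, \cite[Def~4.1]{HNP}}]
The \emph{inner product} of two objects of a $\W$-category $C$ is the Hilbert space
\[
\ip xy:=p_y\,L^2(\End(x\oplus y))\,p_x,
\]
where $p_x$ and $p_y$ are the projections onto the summands.
\end{defn}

By (V1), adding further summands to $x\oplus y$ does not change this corner. A vector $\xi\in\ip xy$ can thus be multiplied as though it were a morphism $x\to y$: given $f:x'\to x$ and $h:y\to y'$, we get $h\xi f\in\ip{x'}{y'}$. The rules $\xi\mapsto h\xi$ and $\xi\mapsto\xi f^*$ make $\ip x-$ and $\ip-y$ into functors from $C$ and $\ol C$ to $\Hilb$. The modular conjugation restricts to antiunitaries $J:\ip xy\to\ip yx$ satisfying
\[
J^2=1,\qquad J(h\xi f)=f^*(J\xi)h^*.
\]
Finally, (V1) identifies $\ip xx$ with $L^2(\End(x))$, together with its two actions and its $J$.

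\begin{prop}\label{prop:objects}
Let $g$ be a generator of a complete $\W$-category $C$, and let $A:=\End(g)^\op$. Then $\Phi:=\ip g-:C\to A\Mod$ is an equivalence.
\end{prop}

\begin{proof}
\emph{Faithful.} Suppose that $t:x\to y$ satisfies $\Phi(t)=0$. For every $f:g\to x$, the element $(tf)^*(tf)$ acts as zero on $L^2(\End(g))$, so $tf=0$. The support projection of $t^*t$ then kills every $f$, so $t=0$.

\emph{Full.} Let $z:=g\oplus x\oplus y$ and $N:=\End(z)$. Then $\Phi(z)=(L^2N)p_g$, on which $A$ acts through the right action of $p_gNp_g$. By (V3), every $A$-linear operator on $\Phi(z)$ comes from $N$. Now take the corner corresponding to maps $\Phi(x)\to\Phi(y)$.

\emph{Essentially surjective.} The module $\Phi(g)$ is faithful. By (V4), any module is unitarily isomorphic to the range of a projection on some $\Phi(g)^{\oplus I}=\Phi(g^{\oplus I})$. That projection comes from one on $g^{\oplus I}$, which splits in $C$.

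An inverse of $\Phi$ is normal, because $*$-isomorphisms of von Neumann algebras are.
\end{proof}

In the rest of this section, all $\W$-categories are complete.

\begin{cor}\label{cor:yoneda}
A natural transformation $s:\ip-x\Rightarrow\ip-y$ is left multiplication by a unique morphism $t:x\to y$. We have $\|t\|\le\|s\|$, and $t$ is unitary if $s$ is.
\end{cor}

\begin{proof}
Take the unique $t$ with $\Phi(t)=s_g$, and apply Lemma~\ref{lem:key}(i) to $\ol C$.
\end{proof}

\begin{defn}
An \emph{adjoint} of $F:C\to D$ is a functor $F^\dagger:D\to C$ together with unitaries $u_F:\ip c{F^\dagger d}\to\ip{Fc}d$, natural in $c$ and $d$.
\end{defn}

\begin{prop}
Every functor $F:C\to D$ has an adjoint.
\end{prop}

\begin{proof}
Let $F^\dagger$ be the composite of $\ip{Fg}-:D\to A\Mod$ with an inverse of $\Phi$. It comes with $A$-linear unitaries $\ip g{F^\dagger d}\to\ip{Fg}d$, natural in $d$. By Lemma~\ref{lem:key}(ii), applied to $\ol C$, each of these extends to a unitary $\ip-{F^\dagger d}\Rightarrow\ip{F-}d$. The extensions are natural in $d$ by Lemma~\ref{lem:key}(i).
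\end{proof}

Fix an adjoint for every functor; what follows holds for any such choice. Define antiunitaries
\[
\tau_F:=u_F^{-1}J:\ \ip d{Fc}\to\ip c{F^\dagger d}.
\]
In terms of $\tau_F$, the naturality of $u_F$ reads
\begin{equation}\label{eq:nat}
\tau_F\big(F(f)\,\xi\,h^*\big)=F^\dagger(h)\,\tau_F(\xi)\,f^*\qquad(f:c\to c',\ h:d\to d').
\end{equation}
We let a morphism stand for the operator of left multiplication by it, and omit the objects at which natural transformations are evaluated. Then \eqref{eq:nat} amounts to two sliding rules:
\begin{equation}\label{eq:slide}
F^\dagger(h)\,\tau_FJ=\tau_FJ\,h,\qquad\qquad f\,J\tau_F=J\tau_F\,F(f).
\end{equation}

\begin{defn}\label{def:data}
Let $F,F':C\to D$, $G:D\to E$ and $\alpha:F\Rightarrow F'$. We define
\begin{align}
\alpha^\dagger&:F^\dagger\Rightarrow F'^\dagger &&\text{by}& \alpha^\dagger\tau_F&=\tau_{F'}\alpha,\label{eq:dag}\\
\varphi_F&:F\Rightarrow F^{\dagger\dagger} &&\text{by}& \varphi_F&=\tau_{F^\dagger}\tau_F,\label{eq:phi}\\
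\nu_{F,G}&:F^\dagger G^\dagger\Rightarrow(GF)^\dagger &&\text{by}& \nu_{F,G}\,\tau_FJ\tau_G&=\tau_{GF},\label{eq:nu}\\
j&:\id\Rightarrow\id^\dagger &&\text{by}& j&=\tau_\id J.\label{eq:j}
\end{align}
\end{defn}

Each equation prescribes an operator between inner products, which by \eqref{eq:nat} is natural in both variables. By Corollary~\ref{cor:yoneda}, it defines a unique natural transformation, and $\varphi$, $\nu$, $j$ are unitary. Substituting $\tau=u^{-1}J$ in the first three equations gives
\[
u_{F'}(\alpha^\dagger\zeta)=u_F(\zeta)\alpha^*,\qquad
\eta\,\varphi_F^*=Ju_{F^\dagger}^{-1}Ju_F^{-1}\eta,\qquad
\nu_{F,G}=u_{GF}^{-1}u_Gu_F.
\]
These are the definitions of \cite[Def~4.14]{HNP}. The unit $j$ is determined by $\nu$ through (d) below.

For $\alpha:F\Rightarrow F'$ and $\beta:G\Rightarrow G'$, write $\beta\circ\alpha=G'(\alpha)\beta=\beta G(\alpha)$ for the horizontal composite.

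\begin{lem}\label{lem:coh}
The operation $\dagger:\Func(C,D)\to\Func(D,C)$ is an antilinear equivalence of $\W$-categories, and:
\begin{itemize}
\item[(a)] $\alpha^{\dagger\dagger}\varphi_F=\varphi_{F'}\alpha$ and $\nu_{F',G'}(\alpha^\dagger\circ\beta^\dagger)=(\beta\circ\alpha)^\dagger\nu_{F,G}$;
\item[(b)] $(\varphi_F)^\dagger=\varphi_{F^\dagger}$;
\item[(c)] $\nu_{F,HG}\,F^\dagger(\nu_{G,H})=\nu_{GF,H}\,\nu_{F,G}$;
\item[(d)] $\nu_{\id,F}\,j=\id_{F^\dagger}=\nu_{F,\id}\,F^\dagger(j)$ and $\varphi_\id=j^\dagger j$;
\item[(e)] $\varphi_{GF}=(\nu_{F,G})^\dagger\,\nu_{G^\dagger,F^\dagger}\,(\varphi_G\circ\varphi_F)$.
\end{itemize}
\end{lem}

\begin{proof}
By Corollary~\ref{cor:yoneda}, it suffices to compare operators on inner products, and we may precompose them with invertible ones. Only \eqref{eq:slide}--\eqref{eq:j} and $J^2=1$ are used.

(a) We have $\alpha^{\dagger\dagger}\tau_{F^\dagger}\tau_F=\tau_{F'^\dagger}\alpha^\dagger\tau_F=\tau_{F'^\dagger}\tau_{F'}\alpha$. Also
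\[
\alpha^\dagger F^\dagger(\beta^\dagger)\,\tau_FJ\tau_G=\tau_{F'}\,\alpha\,J\tau_{G'}\,\beta=\tau_{F'}J\tau_{G'}\,(\beta\circ\alpha),
\]
so both sides of the second identity send $\tau_FJ\tau_G$ to $\tau_{G'F'}(\beta\circ\alpha)$.

(b) Both sides send $\tau_F$ to $\tau_{F^{\dagger\dagger}}\tau_{F^\dagger}\tau_F$.

(c) Both sides send $\tau_FJ\tau_GJ\tau_H$ to $\tau_{HGF}$. On the left, first slide $\nu_{G,H}$ past $\tau_FJ$.

(d) We have $j\tau_F=\tau_\id J\tau_F$ and $F^\dagger(j)\tau_F=\tau_FJjJ=\tau_FJ\tau_\id$. Applying $\nu$ to either gives $\tau_F$. Moreover, $\varphi_\id=\tau_{\id^\dagger}jJ=j^\dagger\tau_\id J=j^\dagger j$.

(e) We have $\varphi_{GF}=\tau_{(GF)^\dagger}\nu_{F,G}\,\tau_FJ\tau_G=(\nu_{F,G})^\dagger\,\tau_{F^\dagger G^\dagger}\,\tau_FJ\tau_G$, and
\[
\tau_{F^\dagger G^\dagger}\,\tau_FJ\tau_G=\nu_{G^\dagger,F^\dagger}\,\tau_{G^\dagger}J\,\varphi_F\,J\tau_G=\nu_{G^\dagger,F^\dagger}\,G^{\dagger\dagger}(\varphi_F)\,\varphi_G.
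\]

Finally, $\alpha^\dagger=\tau_{F'}\alpha\tau_F^{-1}$ shows that $\dagger$ is an antilinear $*$-functor. By (a) it is an equivalence, and so it is normal.
\end{proof}

\section{Bi-involutive $\W$-bicategories}

A \emph{bi-involutive} $\W$-bicategory is a $\W$-bicategory with an antilinear operation reversing $1$-morphisms, and unitaries $\varphi$, $\nu$, $j$ satisfying (a)--(e) above, with associators and unitors inserted \cite[Defs~7.1, 7.3]{HNP}. Lemma~\ref{lem:coh} thus says that $\WCat$ is bi-involutive.

Since $A\Mod=\Bim(A,\mathbb C)$, the assignment $A\mapsto A\Mod$, $X\mapsto T_X$ is the $2$-functor $T:\vN\to\WCat$ represented by $\mathbb C$. Its structure unitaries
\[
\mu_{Y,X}:T_YT_X\Rightarrow T_{Y\boxtimes X},\qquad i:\id\Rightarrow T_{L^2A}
\]
come from the associator and the left unitor. Under our identification $X\boxtimes_AL^2A=X$, their components at $L_A$ are identity maps, by the unit coherence of a bicategory.

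\begin{defn}[{\cite[Defs~7.2, 7.3]{HNP}}]
A \emph{bi-involutive structure} on $T$ consists of unitaries $\gamma_X:T_{\ol X}\Rightarrow T_X^\dagger$, natural in $X$, such that
\begin{align}
(\gamma_X)^\dagger\,\gamma_{\ol X}\,T(\varphi_X)&=\varphi_{T_X},\label{eq:B1}\\
\gamma_{L^2A}\,T(j)\,i&=i^\dagger j,\label{eq:B2}\\
\gamma_{Y\boxtimes X}\,T(\nu_{X,Y})\,\mu_{\ol X,\ol Y}&=(\mu_{Y,X})^\dagger\,\nu_{T_X,T_Y}\,(\gamma_X\circ\gamma_Y).\label{eq:B3}
\end{align}
If $T$ is also an equivalence of bicategories, then $(T,\gamma)$ is an \emph{equivalence of bi-involutive bicategories}.
\end{defn}

By (V1), we have $\ip{L_A}{L_A}=L^2(A^\op)=L^2A$. Here left multiplication by $\rho(a)$ is $\xi\mapsto\xi a$, right multiplication by $\rho(a)$ is $\xi\mapsto a\xi$, and the two meanings of $J$ agree. Lemma~\ref{lem:key}(ii) extends this to a natural unitary between $\ip{L_A}-$ and the identity functor of $A\Mod$. We use it to identify
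\begin{equation}\label{eq:ident}
\ip{L_A}H=H.
\end{equation}
Left multiplication by a morphism is then evaluation of that morphism, and right multiplication by $\rho(a)$ is the action of $a$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Propositions~\ref{prop:functors} and~\ref{prop:objects}, $T$ is an equivalence of bicategories. It remains to construct $\gamma$.

Let $X\in\Bim(B,A)$ and $F:=T_X$. By \eqref{eq:ident}, one of the components of $\tau_F$ is an antiunitary
\[
X=\ip{L_B}{FL_A}\longrightarrow\ip{L_A}{F^\dagger L_B}=F^\dagger L_B.
\]
Taking $f=\rho(a)$ and $h=\rho(b^*)$ in \eqref{eq:nat} gives $\tau_F(b\xi a)=a^*\tau_F(\xi)b^*$. So $\ol\xi\mapsto\tau_F\xi$ is a unitary of bimodules from $\ol X=T_{\ol X}L_B$ to $F^\dagger L_B$. By Lemma~\ref{lem:key}(ii), it extends to a unitary $\gamma_X:T_{\ol X}\Rightarrow T_X^\dagger$. Thus
\begin{equation}\label{eq:gamma}
\gamma_X\ol\xi=\tau_{T_X}\xi\qquad(\xi\in X).
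\end{equation}
By Lemma~\ref{lem:key}(i), each of the required identities can be tested at the standard module.

\medskip\noindent\emph{Naturality.} For $\theta:X\to X'$, equation \eqref{eq:dag} gives $T(\theta)^\dagger\gamma_X\ol\xi=\tau_{T_{X'}}\theta\xi=\gamma_{X'}\ol{\theta\xi}$.

\medskip\noindent\emph{Equation \eqref{eq:B1}.} For $\xi\in X$, equations \eqref{eq:gamma}, \eqref{eq:dag} and \eqref{eq:phi} give
\[
(\gamma_X)^\dagger\gamma_{\ol X}\,\ol{\ol\xi}=(\gamma_X)^\dagger\tau_{T_{\ol X}}\ol\xi=\tau_{T_X^\dagger}\gamma_X\ol\xi=\tau_{T_X^\dagger}\tau_{T_X}\xi=\varphi_{T_X}\xi.
\]

\noindent\emph{Equation \eqref{eq:B2}.} For $\xi\in L^2A$, equations \eqref{eq:gamma}, \eqref{eq:dag} and \eqref{eq:j} give
\[
\gamma_{L^2A}\ol{J\xi}=\tau_{T_{L^2A}}\,i\,J\xi=i^\dagger\tau_\id J\xi=i^\dagger j\xi.
\]

\noindent\emph{Equation \eqref{eq:B3}.} Let $Y\in\Bim(R,B)$ and $G:=T_Y$. Consider
\[
\zeta=f\otimes\xi\otimes h\in Y\boxtimes_BX,\qquad\zeta'=h^\star\otimes J\xi\otimes f^\star\in\ol X\boxtimes_B\ol Y.
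\]
The vectors $\zeta'$ span a dense subspace, and $\nu_{X,Y}\zeta'=\ol\zeta$. By \eqref{eq:gamma}, \eqref{eq:dag} and \eqref{eq:nu}, the left hand side of \eqref{eq:B3} sends $\zeta'$ to
\[
\tau_{T_{Y\boxtimes X}}\,\mu_{Y,X}\,\zeta=(\mu_{Y,X})^\dagger\tau_{GF}\zeta=(\mu_{Y,X})^\dagger\nu_{F,G}\,\tau_FJ\tau_G\zeta.
\]
So we must show that $\tau_FJ\tau_G\zeta=(\gamma_X\circ\gamma_Y)\zeta'$. Let $k:=\gamma_Yf^\star:L_B\to G^\dagger L_R$. This is a morphism of $B\Mod$, and $k(J\xi)=\gamma_Y\ol{f\xi}=\tau_G(f\xi)$. By \eqref{eq:tensor} we have $\zeta=G(h)(f\xi)$. Using \eqref{eq:nat} twice, we obtain
\[
\zeta\ \overset{\tau_G}\longmapsto\ k\,(J\xi)\,h^*\ \overset{J}\longmapsto\ h\,\xi\,k^*\ \overset{\tau_F}\longmapsto\ F^\dagger(k)\,\tau_F(h\xi).
\]
Now $\tau_F(h\xi)=\gamma_X\ol{h\xi}=\gamma_X(h^\star J\xi)$. By the naturality of $\gamma_X$ and \eqref{eq:tensor}, we conclude that
\[
F^\dagger(k)\,\tau_F(h\xi)=F^\dagger(\gamma_Y)\,\gamma_X\,T_{\ol X}(f^\star)(h^\star J\xi)=(\gamma_X\circ\gamma_Y)\,\zeta'.\qedhere
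\]
\end{proof}

\end{document}
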